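\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\PP}{\mathbf P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
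\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bK}{\mathbf K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}

\title[Essential dimensions]{Essential dimensions of polarized endomorphisms of ruled surfaces, and of iterates in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Without any Galois assumption, we determine the compressible polarized endomorphisms of smooth rational surfaces and prove the optimal degree bound for incompressibility on elliptic ruled surfaces. In every dimension, we compute the essential dimension of all large iterates of a polarized endomorphism of a smooth projective variety, after a finite \'etale cover. The only source of compressibility is an abelian variety of automorphisms, whose contribution is given by an explicit formula.
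\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$.

\medskip

Following Buhler and Reichstein \cite{BR97}, the \emph{essential dimension} $\ed(f)$ of a generically finite map $f\colon X\dasharrow Y$ is the least dimension of a generically finite map of which $f$ is birationally a pull-back. One calls $f$ \emph{incompressible} if $\ed(f)=\dim X$. An endomorphism $f$ of a projective variety is \emph{$q$-polarized} if $f^*H\sim qH$ with $H$ ample and $q\ge2$ an integer. Koll\'ar and Zhuang \cite[Question~19]{KZ} asked whether polarized endomorphisms are incompressible.

Luo and Zhang \cite{LZ26} answered this for Galois endomorphisms of $\PP^n$. Fang, Luo and Zhang \cite[Theorems~1.1 and 1.3]{FLZ} treated birationally ruled smooth surfaces, assuming that $f$ is Galois and $q>2$. Our first two results remove both assumptions.

\begin{theorem}\label{thm:rat}
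Let $f$ be a polarized endomorphism of a smooth projective rational surface $X$. Then $f$ is compressible if and only if $X=\PP^1\times\PP^1$ and $f(x,y)=(f_2(y),f_1(x))$, where either one of $f_1,f_2$ is an automorphism, or both are cyclic Galois covers of coprime degrees.
\end{theorem}

\begin{theorem}\label{thm:ell}
Let $f$ be a compressible $q$-polarized endomorphism of an irrational, birationally ruled, smooth projective surface $X$. Then $X=\PP_C(\cO_C\oplus\cL)$ for an elliptic curve $C$, and one of the following holds.
\begin{enumerate}
\item $\deg\cL\ne0$ and $q$ divides $\deg\cL$.
\item $\cL$ is torsion and $q$ divides its order.
\end{enumerate}
\end{theorem}

The values $q=|\deg\cL|$ and $q=\ord(\cL)$ occur in the examples at the end of \cite{FLZ}, so the resulting bound on $q$ is optimal.

In view of such exceptions, Luo, Oguiso and Zhang \cite{LOZ25} considered the question for iterates. On an abelian variety, they proved that some iterate is incompressible if every abelian subvariety is preperiodic up to translation, and they gave an example with no incompressible iterate. We compute $\ed(f^s)$ for $s\gg0$ in general.

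Let $f$ be a $q$-polarized endomorphism of $X$. There is a largest abelian variety $A\subset\Aut(X)$ with an isogeny $\varphi\colon A\to A$ such that $f\circ a=\varphi(a)\circ f$ for all $a\in A$ (Lemma~\ref{lem:group}). Up to isogeny, write $A=\prod A_i^{n_i}$ with the $A_i$ simple and pairwise non-isogenous. Let $F_i$ be the centre of $\operatorname{End}(A_i)\otimes\Q$. For a place $v$ of $F_i$ over a prime $p$, define:
\begin{itemize}
\item $h_v$, the $\Q_p$-dimension of the $v$-part of $H_1(A_i,\Q_p)$;
\item $u_v$, the number of eigenvalues of $\varphi$ on the $v$-part of $H_1(A,\Q_p)$ which are $p$-adic units, counted with multiplicity over $\Q_p$.
\end{itemize}
Set
\begin{equation}\label{eq:delta}
\delta(A,\varphi)=\max_{0\le b_i\le n_i}\ \min_{p\mid q}\ \sum_i\Bigl(\sum_{v\mid p}\min\{u_v,b_ih_v\}-b_i\dim A_i\Bigr),
\end{equation}
where the $b_i$ are integers and the inner sum is over places of $F_i$.

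\begin{theorem}\label{thm:iter}
Let $f$ be a polarized endomorphism of a smooth projective variety $X$ with abelian fundamental group. Then
$$\ed(f^s)=\dim X-\delta(A,\varphi)\qquad\text{for all }s\gg0.$$
In particular, $f$ has an incompressible iterate if and only if $\varphi$ has one.
\end{theorem}

\begin{remark}
(1) Every smooth $X$ with a polarized endomorphism $f$ has a finite \'etale cover $\widetilde X$ whose Albanese map has rationally connected fibres, and on which $f$ pulls back to an endomorphism $\widetilde f$; see \cite[\S2.1]{JL26}. Then $\pi_1(\widetilde X)$ is abelian \cite[Theorem~5.2]{Kol93}, so the theorem applies to $\widetilde f$. Moreover $\ed(f^s)\ge\ed(\widetilde f^s)$.

(2) We have $\delta(A,\varphi)=0$ if $A$ has no repeated simple factor, by \eqref{eq:unit} below. This includes $A=0$, hence every rationally connected $X$. For $X=A$, the theorem replaces the sufficient condition of \cite{LOZ25} by a formula. One cannot use $\Alb(X)$ in place of $A$; see Example~\ref{ex}.

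(3) The proof gives no bound on $s$. We do not decide whether $s=1$ suffices on $\PP^n$ for $n\ge3$.
\end{remark}

The idea of applying the MRC fibration to a compression is due to \cite{KZ}, and its combination with the Jordan property is due to \cite{LOZ25}. We use these ideas to produce foliations whose pull-backs under all iterates have bounded degree, and we then describe these foliations by group actions. On surfaces, we use a form of the fixed point method (cf.~\cite{BR97,RY00}), together with a count of ramification in a pencil for $\PP^2$.

Theorems~\ref{thm:rat} and~\ref{thm:ell} are proved in Sections~\ref{sec:rat} and~\ref{sec:ell}. Section~\ref{sec:sym} constructs the group actions, and Theorem~\ref{thm:iter} is proved in Section~\ref{sec:iter}.

\section{Preliminary results}

\subsection{Essential dimension and monodromy}
A \emph{fibration} of a function field $K$ is a subfield $F\supset\C$ which is algebraically closed in $K$. Its \emph{fibres} are the general fibres of the associated rational map. Let $K'/K$ be a finite extension with Galois closure $L$ and group $G$. The monodromy group along the fibres is
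$$N(F)=\Gal(L/L\cap K\overline F).$$
Since $\Gal(K\overline F/K)=\Gal(\overline F/F)$, it is the kernel of the action of $G$ on $L\cap\overline F$. Also, $K'/K$ is pulled back from $F$ exactly when $K'\subset K\overline F$. Hence
\begin{equation}\label{eq:ed}
\ed(K'/K)=\min\{\trdeg F: N(F)=1\}.
\end{equation}

\begin{lemma}\label{lem:cyc}
Suppose $\ed(K'/K)=1$. Then $G$ acts faithfully on a smooth projective curve $V$ with $\C(V)\subset L$. If a valuation of $L/\C$ has nontrivial inertia group, its decomposition group fixes a point of $V$, and is therefore cyclic.
\end{lemma}

\begin{proof}
Take $\C(V)=L\cap\overline F$ with $F$ as in \eqref{eq:ed}. Inertia acts trivially on the residue field, so the valuation is nontrivial on $\C(V)$. Its centre is the required point.
\end{proof}

\subsection{The tower of iterates}
Let $f$ be a $q$-polarized endomorphism of a normal projective variety $X$ of dimension $n$, and let $K=\C(X)$. Degrees are taken with respect to $H$, so $\deg f^*D=q\deg D$ for divisors $D$. The degree of a rational function is that of its polar divisor.

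Extend $f^*\colon K\to K$ to an automorphism $\sigma$ of $\overline K$, and put $K_t=\sigma^{-t}K$. Let $L_t$ be the Galois closure of $K_t/K$. For a fibration $F$, write $N_t(F)\subset\Gal(L_t/K)$ for its monodromy group, $N_\infty(F)=\varprojlim N_t(F)$, and $F_t=L_t\cap\overline F$. Let $f^*F$ be the algebraic closure of $\sigma F$ in $K$. We call $F$ \emph{invariant} if $f^*F=F$. Identifying $K$ with $K_u$, we see that
\begin{equation}\label{eq:shift}
N_t(f^{u*}F)\text{ is a subquotient of }N_{t+u}(F).
\end{equation}

A finite extension $K'/K$ is \emph{cartesian} if $K'=K\cdot\sigma K'$. Then $f$ lifts to a $q$-polarized endomorphism of the normalization of $X$ in $K'$. Passing to $K'$ and $\overline F\cap K'$ replaces $N_t(F)$ by a subgroup.

For a $q$-polarized isogeny $\varphi$ of an abelian variety $B$ and a prime $p\mid q$, let $U_p(B)\subset H_1(B,\Q_p)$ be the part on which the eigenvalues of $\varphi$ are units. Since $\varphi$ multiplies the polarization form by $q$, this subspace is isotropic. Thus
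\begin{equation}\label{eq:unit}
\dim U_p(B)\le\dim B.
\end{equation}

\section{Polarized endomorphisms of rational surfaces}\label{sec:rat}

We begin with $\PP^2$. Suppose $f\colon\PP^2\to\PP^2$ has degree $d=q^2>1$ and $\ed(f)=1$. By \eqref{eq:ed} and L\"uroth's theorem, $f$ is birationally the pull-back of a map $g\colon\PP^1\to\PP^1$ of degree $d$ along a pencil $\pi\colon\PP^2\dasharrow\PP^1$. The general member of the pencil is irreducible, of degree $m$ say.

For $t\in\PP^1$, write $\pi^*t=\sum m_iC_i$, and put
$$c_t=\sum\deg C_i,\qquad \mu_t=\gcd(m_i),\qquad n_t=\#g^{-1}(t).$$
For $s\in g^{-1}(t)$ with ramification index $e_s$, put
$$T_s=\sum_i\bigl(e_s-\gcd(e_s,m_i)\bigr)\deg C_i.$$
Let $q_p$ denote the $p$-part of $q$.

\begin{lemma}\label{lem:pencil}
The following assertions hold.
\begin{enumerate}
\item $q$ divides $m$ and each $\gcd(e_s,m_i)\deg C_i$. Moreover $\sum_sT_s=3d-3q$.
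\item $T_s\ge e_sc_t-m$.
\item $T_s\ge q_p(e_s-\gcd(e_s,\mu_t))$ for every prime $p\nmid\mu_t$.
\item $\sum_t(m-c_t)\le2m-3$.
\item At most two $\mu_t$ exceed $1$, and they are coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=e_s$ and $g_i=\gcd(e,m_i)$.

(1) By Abhyankar's lemma, the curves lying over $C_i$ and $s$ have ramification index $e/g_i$, and their sum $D$ satisfies $f_*D=g_iC_i$. So $q\deg D=g_i\deg C_i$. For general $t$ this gives $q\mid m$. It also shows that $\sum T_s$ is $q$ times the degree $3q-3$ of the ramification divisor.

(2) follows from $g_i\le m_i$.

(3) Write $x'$ for the prime-to-$p$ part of $x$. By (1), $\deg C_i\ge q_pg_i'/g_i$. So the $i$-th term of $T_s$ is at least $q_p(e'-g_i')$, and at least $q_p(e-g_i')$ for an index with $p\nmid m_i$. Finally, $\sum(e'-g_i')\ge e'-\gcd(g_i')$, because a proper divisor of $e'$ is at most $e'/2$.

(4) This is Darboux's argument. If $P,Q$ span the pencil, then $P\,dQ-Q\,dP$ vanishes to order $m_i-1$ along every $C_i$. This gives a nonzero section of $\Omega^1_{\PP^2}(j)$ with $j=2m-\sum(m-c_t)$, so $j\ge2$. If $j=2$, the section defines a pencil of lines, contradicting $q\mid m$.

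(5) Otherwise $\PP^1$ has a nontrivial connected cover whose ramification indices over each $t$ divide $\mu_t$. Its pull-back is a nontrivial connected \'etale cover of $\PP^2$.
\end{proof}

\begin{proposition}\label{prop:two}
Every $2$-polarized endomorphism of $\PP^2$ is incompressible.
\end{proposition}

\begin{proof}
Assume $\ed(f)=1$, and view $G$ inside $S_4$. Suppose that the inertia of a branch curve $C$ is a transposition. By Lemma~\ref{lem:cyc}, it generates the decomposition group. So the fibre over a general $y\in C$ is $2x+x_1+x_2$, with $x,x_1,x_2$ rational functions of $y$. This fibre is the base scheme of a pencil of conics in the net defining $f$. The pair of distinct lines $\overline{xx_1}+\overline{xx_2}$ belongs to that pencil, and it determines $y$. Thus the universal conic of the net is reducible over an irreducible curve. But the universal conic is a $\PP^1$-bundle over the source, so it is smooth and has relative Picard number one over the net. This is a contradiction.

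Hence each branch curve has inertia of cycle type $(4)$, $(3,1)$ or $(2,2)$. It contributes $3$, $2$ or $2$ times its degree to $\sum T_s=6$. Its degree is even if some curve maps birationally onto it, which holds for the first two types.

If type $(4)$ occurs, the branch locus is a conic. If type $(3,1)$ occurs, the branch locus is a conic of this type and a line of type $(2,2)$, and $G\subset A_4$ yields a cyclic triple cover branched only along the conic. Both are impossible, since the complement of a smooth conic has fundamental group $\Z/2$. So only type $(2,2)$ occurs, and $G=(\Z/2)^2$. By Lemma~\ref{lem:cyc}, decomposition groups equal inertia groups. So all branch curves have even degree, whereas their total degree is $3$.
\end{proof}

\begin{proposition}\label{prop:plane}
Every $q$-polarized endomorphism of $\PP^2$ with $q\ge3$ is incompressible.
\end{proposition}

\begin{proof}
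Assume $\ed(f)=1$. The labels (1)--(5) refer to Lemma~\ref{lem:pencil}. Fix a prime $p$ with $q_p\ge3$. If $\mu_t=1$ for all $t$ but one, then (3) and the Hurwitz formula give $\sum T_s\ge3(d-1)$, contradicting (1). So there are exactly two multiple fibres. Write $\mu_0=a$ and $\mu_\infty=b$, labelled so that $p\nmid b$. Then $m\ge q_pb$. Put
$$\theta=\frac{c_0}{m}+\frac1b\le\frac1a+\frac1b\le\frac56,\qquad\gamma=\gcd(d,b).$$
Call $s$ \emph{ordinary} if $g(s)\ne0,\infty$. By (4) and (2),
\begin{equation}\label{eq:ord}
\sum_{t\ne0,\infty}(m-c_t)\le\theta m-3,\qquad
T_s\ge e_s(m-\theta m+3)-m\quad\text{for ordinary }s.
\end{equation}
In particular $\theta m\ge3$. Let $T^0$ and $T^\infty$ be the sums of the $T_s$ over $0$ and $\infty$. Then
\begin{equation}\label{eq:spec}
T^0\ge dc_0-mn_0,\qquad T^\infty\ge q_p\bigl(d-\gamma-b(n_\infty-1)\bigr).
\end{equation}
For the second inequality, use (3) and $\sum\gcd(e_s,b)\le b(n_\infty-1)+\gamma$. The latter is an equality if $b$ divides all but at most one $e_s$. Otherwise two of the terms are at most $b/2$.

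The sum of $e_s-1$ over ordinary $s$ is $n_0+n_\infty-2$. Hence, if $0\le w\le q_pb$ and $T_s\ge w(e_s-1)$ for all ordinary $s$, then
\begin{equation}\label{eq:w}
3d-3q\ge w(n_0-1)+\frac{w(d-\gamma)}b+T^0.
\end{equation}

\smallskip
\textbf{Case 1}: $\theta\le1/2$. Then $b\ge3$ and $m\ge12$. Take
$$w=3b(1-2c_0/m)=3b(1-2\theta)+6,$$
so that $6\le w<3b$. By \eqref{eq:ord}, $T_s\ge(e_s-1)(m-2\theta m+6)\ge w(e_s-1)$ for ordinary $s$. Substituting $T^0\ge\frac6m(dc_0-mn_0)+\frac12T^0$ into \eqref{eq:w} gives
$$3q+(w-6)(n_0-1)+\tfrac12T^0\le6+w\gamma/b.$$
This fails if $\gamma=1$. If $\gamma>1$, then $q\ge6$, and the inequality forces $n_0=1$. Now (3), for a prime dividing $\gamma$, gives $T^0\ge2(d-\gcd(d,a))\ge3d/2$. Since $w\gamma/b<3\gamma\le d/3$, the inequality fails again.

\smallskip
\textbf{Case 2}: $\theta>1/2$. Take $w=3/\theta$, so that $w<6$ and $w\le m$. Suppose $T_s\ge w(e_s-1)$ for all ordinary $s$. Substituting $T^0\ge\frac wm(dc_0-mn_0)$ into \eqref{eq:w} gives $3q<6(1+\gamma/b)$. This is false for $q\ge4$. It is also false for $q=3$, where $\gamma=1$.

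So some ordinary $s$ has $T_s<w(e-1)$, where $e=e_s$. If $e(1-\theta)\ge1$, then \eqref{eq:ord} would give $T_s\ge w(e(1-\theta)-1)+3e=w(e-1)$. Hence $\theta+1/e>1$. So $2\le e\le5$, and $e$ is a power of a prime $\ell$.

Let $C$ be the union of those $C_i$ in the fibre over $t=g(s)$ for which $\ell\nmid m_i$. By (1) their degrees are multiples of $q$, and $T_s\ge(e-1)\deg C$. Thus $C$ is irreducible, of degree $q<w<6$. The triangle group $\Delta(a,b,\ell)$ is finite and nonabelian. Pulling back the corresponding Galois cover of $\PP^1$ shows that it is a quotient of $\pi_1(\PP^2\setminus C)$, whose abelianization is $\Z/q$.

By Zariski \cite{Zar29} (see \cite[Chapter~4, \S4]{Dim92}), this fundamental group is cyclic for an irreducible cubic, and is cyclic or of order $12$ for an irreducible quartic. So $q\ne3$, and $q=4$ forces $(a,b,\ell)=(2,3,2)$. If $q=5$, then $\theta<3/5$, so $e=2$, and the abelianization forces $(a,b,\ell)=(5,3,2)$.

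In both remaining cases $m-c_t\ge(m-q)/2$, so $c_0\ge m/6+3-q/2$ by \eqref{eq:ord}. By (3), we may use \eqref{eq:w} with $q$ in place of $w$. Together with \eqref{eq:spec}, this gives
$$m(d/6-n_0)+d(3-q/2)\le T^0\le q(5-n_0).$$
For $q=4$ this excludes $n_0\le2$. The bound $T^0\ge16-2n_0$ from (3) excludes $n_0\ge3$.

For $q=5$ we have $m\ge15$, which excludes $n_0\le4$. So $n_0=5$, and \eqref{eq:w} is an equality. This means that $T^0=T^\infty=0$ and that $T_s=5(e_s-1)$ for all ordinary $s$. Since $5<3/\theta$, the above analysis applies to every ramified ordinary $s$: it has $e_s=2$ and $m-c_{g(s)}\ge(m-5)/2$. As $\theta\le8/15$, \eqref{eq:ord} allows only one such fibre. By (3), the monodromy group of $g$ is therefore a quotient of $\Delta(5,3,2)=A_5$. It cannot act transitively on $25$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
Propositions~\ref{prop:two} and~\ref{prop:plane} settle $\PP^2$. On $\PP^1\times\PP^1$ we have $f=f_1\times f_2$ up to exchanging the factors, and $G=G_1\times G_2$. Suppose both $f_i$ have degree $>1$ and $\ed(f)=1$. The decomposition group of a branch fibre of $f_1$ contains $G_2$, so $G_2$ is cyclic by Lemma~\ref{lem:cyc}. Likewise $G_1$ is cyclic. That decomposition group is then all of $G$, so the degrees are coprime. This forces $f$ to exchange the factors, since otherwise both degrees are $q$. Conversely, the listed maps are pulled back from a factor or are cyclic, so they have $\ed(f)=1$.

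In all other cases $X$ is a toric surface \cite[Theorem~3]{Nak02} with a negative curve. Assume $\ed(f)=1$, and let $d=q^2$. For a negative curve $C$, the divisor $f^*f(C)$ is numerically proportional to $C$. So it equals $r_CC$ for an integer $r_C$, and
$$r_C^2C^2=d\,f(C)^2.$$
We claim that $\gcd(r_C,d/r_C)=1$. We may assume that both numbers exceed $1$. By Lemma~\ref{lem:cyc}, $C\to f(C)$ is a cyclic cover of rational curves, so it is totally ramified at some point $x$. For the rank two valuation of the flag $x\in C$, the quotient of value groups is $\Z/r_C\times\Z/(d/r_C)$. It embeds in the dual of the inertia group, which is cyclic. This proves the claim.

On a Hirzebruch surface $f(C)=C$, so $r_C=q$, a contradiction. Otherwise, a toric ruling of $X$ has a singular fibre, which is a chain of negative curves. A $(-1)$-curve $C$ in it has $q\mid r_C$, hence $r_C=d$ by the claim. For a neighbour $C'$ we have $r_Cr_{C'}=d\,f(C)\cdot f(C')=d$. So $r_{C'}=1$ and $C'^2\le-d\le-4$. Contracting all $(-1)$-curves of the chain leaves a fibre whose components all have self-intersection at most $-2$. This is impossible.
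\end{proof}

\section{Polarized endomorphisms of irrational ruled surfaces}\label{sec:ell}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
By \cite[Proposition~2.3.1]{ZhS06}, $X=\PP_C(\mathcal E)$ over an elliptic curve $C=\C/\Lambda$. Here $\mathcal E=\cO_C\oplus\cL$ with $\cL$ torsion or of nonzero degree, or $\mathcal E$ is indecomposable of odd degree. The map $f$ induces a map $z\mapsto\alpha z+\beta$ of degree $q$ on $C$.

Suppose $\deg\cL\ne0$. The negative section $C_0$ satisfies $f^*C_0=qC_0$, and $f|_{C_0}$ is \'etale. So $C_0$ is a connected component of the branch locus, and its decomposition group is the image of the fundamental group of its normal circle bundle. This image is abelian by Lemma~\ref{lem:cyc}. The meridian has order $|\deg\cL|$ in the first homology of the circle bundle, and order $q$ in $G$. Hence $q\mid\deg\cL$.

In the other cases $X=(\C\times\PP^1)/\Lambda$ for a homomorphism $\chi\colon\Lambda\to\PGL_2(\C)$ with finite image $\Gamma$. The group $\Gamma$ is cyclic of order $\ord(\cL)$, or is $(\Z/2)^2$ in the indecomposable case. Put $\Lambda'=\ker\chi$ and $E=\C/\Lambda'$. The fibres $E$ of $X\to\PP^1/\Gamma$ span the second extremal ray of the nef cone, so $f$ preserves this fibration. Thus $f$ lifts to
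$$(z,w)\mapsto(\alpha z+\beta,h(w)),\qquad \deg h=q,\qquad h\circ\chi(\lambda)=\chi(\alpha\lambda)\circ h.$$
It is \'etale over $(E\times P^\circ)/\Gamma$ for a dense open set $P^\circ\subset\PP^1$. Let $G_E,G_P\subset G$ be the images of $\pi_1(E)$ and $\pi_1(P^\circ)$. They commute, and all their orbits on a fibre of $f$ have $q$ elements.

\begin{claim}
$G_E=G_P$, and this group is cyclic of order $q$.
\end{claim}

The group $G_E$ and a meridian of a branch curve lie in a common decomposition group. So $G_E$ is cyclic, hence of order $q$. If $q=2$, every nontrivial meridian has order $2$ and lies in a cyclic group containing $G_E$. Since meridians generate $G_P$, the claim follows.

Let $q\ge3$. Let $\widetilde E$ and $\widetilde P$ be the Galois covers of $E$ and $P^\circ$ with groups $G_E$ and $G_P$. Lemma~\ref{lem:cyc} gives a dominant equivariant map $\widetilde E\times\widetilde P\dasharrow V$. It is nonconstant along $\widetilde E$, so $V$ has genus at most $1$. If $V$ were elliptic, the map would be a sum of maps from the two factors, and $G_P$ would act by translations. But $G_P$ contains a nontrivial inertia element, which has a fixed point. So $V=\PP^1$. The centralizer of $G_E$ in $\PGL_2(\C)$ is then $\C^*$. Hence $G_P$ is also the subgroup of order $q$ in this $\C^*$, which proves the claim.

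Since $f$ factors through the base change by $\alpha$, the group $G$ surjects onto $\Lambda/\alpha\Lambda$, and $G_P$ lies in the kernel. By the claim, $\Lambda'\subset\alpha\Lambda$, so $q$ divides $|\Gamma|$. It remains to exclude $\Gamma=(\Z/2)^2$, where $\Lambda'=2\Lambda$.

If $q=4$, then $\alpha\Lambda=\Lambda'$, so $h$ is the quotient map by $\Gamma$. This contradicts the cyclicity of $G_P$.

Let $q=2$. Choose $w$ so that the critical points of $h$ are $0$ and $\infty$, and $\Gamma=\{w\mapsto\pm w^{\pm1}\}$. The ramification curve $R$ is an irreducible bisection. Its inertia group $G_E$ acts freely on a fibre of $f$, so $f^*f(R)=2R$. Hence $f(R)$ is a bisection, and its decomposition group is cyclic of order $4$.

Choose $\lambda\in\Lambda\setminus2\Lambda$ such that $\chi(\lambda)$ fixes $h(0)$. The nontrivial element of $\chi(\alpha\Lambda)$ exchanges $h(0)$ and $h(\infty)$, so $\lambda\notin\alpha\Lambda$. Therefore $2\lambda$ is nontrivial in $G_E=\Lambda'/\alpha\Lambda'$. The decomposition group is generated by $G_E$ and a loop which covers $\lambda$ and makes a half turn around $h(0)$. The square of this loop is the product of $2\lambda$ and a meridian, so it is trivial in $G$. Thus the decomposition group has exponent $2$, a contradiction.
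\end{proof}

\section{Symmetries of polarized endomorphisms}\label{sec:sym}

In this section $X$ is only assumed normal and projective. Albanese varieties are those of smooth models.

\subsection{Finite vector fields}

\begin{lemma}\label{lem:chow}
An invariant fibration $F$ is the function field of a normal projective variety on which $f$ induces a $q$-polarized endomorphism.
\end{lemma}

\begin{proof}
Take the normalized closure of the set of fibres in the Chow variety of $X$. Push-forward by $f$ is a morphism, and it sends a fibre to a fixed multiple of a fibre. Multiplication of cycles by an integer is a finite morphism. So the induced self-map is a morphism, by normality. It is $q$-polarized by \cite[Theorem~1.3]{MZ18}.
\end{proof}

Let $T=\Der_\C(K)$. For a fibration $F$ let $T_F=\Der_F(K)$, so that $T/T_F=\Der_\C(F)\otimes_FK$. Define the pull-back of $\xi\in T$ by $(f^*\xi)(f^*h)=f^*(\xi h)$. If $F$ is invariant, we call $\xi\in T/T_F$ \emph{finite} if the $f^{u*}\xi$, $u\ge0$, span a finite-dimensional $\C$-vector space. Let $\fg(K)$ be the space of finite elements of $T$. It is unchanged when $f$ is replaced by an iterate. Finite vector fields remain finite on any finite extension to which $f$ lifts.

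\begin{lemma}\label{lem:finite}
Let $F$ be invariant and $\xi\in T/T_F$. Suppose that the coordinates of the $f^{u*}\xi$ in a fixed basis have bounded degrees. Then $\xi$ is finite, has no poles, and lies in $\fg(F)$.
\end{lemma}

\begin{proof}
View $\xi$ as a rational section of the reflexive normal sheaf $\mathcal N$ of the foliation $T_F$. In codimension one, $df$ maps $\mathcal N$ to $f^*\mathcal N$. So the polar divisor of $f^*\xi$ is at least the pull-back of that of $\xi$. As degrees are bounded, all $f^{u*}\xi$ lie in $H^0(X,\mathcal N)$, and $\xi$ is finite.

Take coordinates in an $F$-basis of $\Der_\C(F)$, and let $W\subset K$ be the $F$-span of the coordinates of all $f^{u*}\xi$. It is finite-dimensional, so its elements have bounded degree on the generic fibre. Since $f^*$ sends the basis to another $F$-basis, $f^*W\subset W$. By Lemma~\ref{lem:chow}, $f$ has degree $q^j$ on the $j$-dimensional fibres, so $f^*$ multiplies degrees of functions on fibres by $q$. Hence $W\subset F$.
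\end{proof}

\begin{lemma}\label{lem:group}
The space $\fg(K)$ is the Lie algebra of a connected commutative group $\bG(K)\subset\Aut(X)$, which acts generically freely. It has an isogeny $\varphi$ with $f\circ\gamma=\varphi(\gamma)\circ f$. It is the almost direct product of a torus $\bT(K)$ and an abelian variety $\bA(K)$, and:
\begin{enumerate}
\item $\varphi^r=q^r$ on $\bT(K)$ for some $r\ge1$;
\item $\varphi$ is $q$-polarized on $\bA(K)$, and $\bA(K)\to\Alb(X)$ has finite kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, $\fg(K)\subset\Lie\Aut(X)$, and $f^*$ is bijective on $\fg(K)$. Let $\bG$ be the smallest algebraic subgroup whose Lie algebra contains $\fg(K)$. The Lie algebra of $\{(\gamma,\gamma')\in\bG^2:f\gamma=\gamma'f\}$ contains all pairs $(f^*\xi,\xi)$. So both projections are surjective, and the first is injective. This defines $\varphi$ and shows that $\Lie\bG=\fg(K)$.

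For a homomorphism $\nu$ from $\bG_a$ or $\bG_m$ to $\bG$, let $|\nu|$ be the $H$-degree of the map $\PP^1\to X$ extending $\lambda\mapsto\nu(\lambda)x$, for general $x$. Then $|\varphi\nu|=q|\nu|$. The linear part of $\bG$ acts linearly in a projective embedding of $X$. So $|\nu|$ is bounded for $\bG_a$, and $\bG$ contains no $\bG_a$. Thus $\bG$ is semiabelian.

On the cocharacters of its torus, $|\nu|$ is the width of the weight polytope, which is a polyhedral norm. Since $\varphi/q$ preserves this norm, it has finite order. This is (1). The image of $\varphi^r-q^r$ is an abelian variety $\bA(K)$. By the Nishi--Matsumura theorem \cite{Mat63}, $\bG\to\Alb(X)$ has linear kernel. The eigenvalues of $f$ on $\Alb(X)$ have modulus $\sqrt q$ by \cite[Corollary~1.4]{MZ18}, so $\bA(K)$ is a complement to the torus. Pulling $H$ back by orbit maps shows that $\varphi$ is $q$-polarized on it. Finally, stabilizers are linear subgroups of $\bG$. There are only countably many of these, so the generic stabilizer is trivial.
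\end{proof}

If a subspace of $\fg(K)$ spans $T_F$, it is the Lie algebra of a connected subgroup $\bS$ with $F=K^{\bS}$, namely the identity component of the subgroup fixing $F$. Tori and abelian varieties are distinguished by the moduli $q$ and $\sqrt q$ of the eigenvalues of $d\varphi$. If $\bS$ is $\varphi$-stable, the preimage of a general orbit under $f^t$ is a union of orbits, each mapping by $\varphi^t$. Hence
\begin{equation}\label{eq:orbit}
N_t(K^{\bS})=\pi_1(\bS)/\varphi^t\pi_1(\bS).
\end{equation}

\subsection{Lifting symmetries}

\begin{lemma}\label{lem:ab}
Let $\bS\subset\bG(K)$ be a $\varphi$-stable abelian variety, and let $J=K^{\bS}$. Then $K$ is finite over $\Frac(\C(\bS')\otimes J)$, where $\bS'$ is isogenous to $\bS$ and $f$ acts on each factor. In particular, every element of $\fg(J)$ lifts to $\fg(K)$.
\end{lemma}

\begin{proof}
Let $\bS'$ be the quotient of $\Alb(X)$ by the orthogonal complement of the image of $\bS$, for a polarization which $f$ multiplies by $q$. The map $X\dasharrow\bS'$ is $f$-equivariant and restricts to an isogeny on general orbits.
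\end{proof}

For a quotient by a torus, symmetries need not lift. The next lemma shows that those which do not lift are detected by the monodromy.

\begin{lemma}\label{lem:torus}
Let $\bT\subset\bG(K)$ be a torus on which $\varphi=q$. Let $J=K^{\bT}$, and let $\bG'\subset\bG(J)$ be the image of $\bG(K)$.
\begin{enumerate}
\item $\bT(J)\subset\bG'$.
\item Let $\bA\subset\bG(J)$ be a $\varphi$-stable abelian variety, $\Lambda=\pi_1(\bA)$ and $\bA'=(\bA\cap\bG')^0$. There are decreasing subgroups $\Lambda_t\subset\Lambda$ of finite index with the following properties. Over the preimage of a general $\bA$-orbit, the Galois closure of $f^t$ dominates the cover of the orbit with group $\Lambda/\Lambda_t$. For $p\mid q$, we have $\bigcap_t(\Lambda_t\otimes\Z_p)\subset U_p(\bA')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a polarized model of $J$. The field $K$ is generated over $J$ by semi-invariants whose weights form a basis of the characters of $\bT$. We make the following construction for each such generator $w$. Write $f^*w=cw^q$ with $c\in J$.

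\emph{There is a $\Q$-divisor $D$ on $Z$ with $qD=f^*D+\dv(c)$.} Replace $H$ by a multiple and linearize it. Comparing weight polytopes shows that $f^*$ multiplies weights by $q$. So a semi-invariant rational section $s$ of $H$ has $f^*s=c_ss^q$ with $c_s\in J$. Suppose that its weight lies in the weight polytope. The graded ring of regular sections $hs^m$, with $h\in J$, is finitely generated and is integral over its image under $f^*$. So the divisor $D_s$ with coefficients $\min\ord(h)/m$ satisfies $qD_s=f^*D_s+\dv(c_s)$. For a large multiple of $H$ we can choose $s$ so that this applies to both $s$ and $sw$. Take $D=D_{sw}-D_s$.

\emph{Components of $D$ which are not $\bG(J)$-invariant have integer coefficients.} Ramification divisors of $f$ on $Z$ are invariant. So the relation above shows that the finite set of exceptions is stable under taking preimages. If it is nonempty, it contains a divisor $B$ with $f^{r*}B=q^rB$. It then contains a ramification divisor, which is absurd.

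On an equivariant resolution $\widehat Z$ we therefore get a homomorphism
$$\lambda\colon\bG(J)\to\Pic^0(\widehat Z),\qquad\tau\mapsto\tau^*D-D,$$
using the strict transform of the non-invariant part of $D$. It is trivial on $\bT(J)$.

Consider the lifts $\widetilde\xi$ of elements $\xi\in\fg(J)$ such that, for each $w$, the function $\widetilde\xi(w)/w$ lies in $J$ and $\widetilde\xi(w)/w+\xi(g)/g$ is regular in codimension one on $Z$. Here $g$ is a local equation of $D$, with rational exponents allowed. These lifts form a finite-dimensional space, which is $f^*$-stable by the relation for $D$. So they are finite. The obstructions to the existence of such a lift are the classes $d\lambda(\xi)\in H^1(\widehat Z,\cO)$. Thus $\bG'$ contains the identity component of the common kernel of the maps $\lambda$. This proves (1).

For (2), $\lambda$ defines a pairing $e\colon\Lambda\times H_1(\Alb Z,\Z)\to\Z$ with $e(\varphi x,f_*y)=qe(x,y)$. For general $z\in Z$, let $M_z$ be the pull-back of $\cO(D)$ by the orbit map $\bA\to\bA z$. The map $z\mapsto M_z$ factors through $\Alb Z$, and its linear part is dual to $\lambda|_{\bA}$.

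Each $z_i\in f^{-t}(z)$ gives a component of the cover $f^t$ over the preimage of $\bA z$. This component is obtained by the base change $\varphi^t$, followed by adjoining elements $w_i$ with $w_i^{q^t}/w\in\C(\bA)$. The ratio $w_i/w_j$ generates the \'etale cover of $\bA$ attached to the torsion bundle $M_{z_i}\otimes M_{z_j}^{-1}$.

The Albanese map of $Z$ has irreducible general fibres. Indeed, its Stein factor has Kodaira dimension zero by Lemma~\ref{lem:chow} and \cite[Proposition~1.6]{MZ18}, so it is birational to an abelian variety \cite{Kaw81}. Hence the differences $z_i-z_j$ fill the kernel of $f_*^t$ on $\Alb Z$. The Galois closure therefore dominates the cover defined by
$$\Lambda_t=\{x\in\varphi^t\Lambda: e(x,\cdot)\equiv0\bmod q^t\text{ for each pairing }e\}.$$
An element of $\bigcap_t(\Lambda_t\otimes\Z_p)$ lies in $U_p(\bA)$ and in the kernel of every $e$. So it lies in $U_p(\bA')$.
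\end{proof}

\subsection{Fibrations with virtually abelian monodromy}

\begin{proposition}\label{prop:va}
Let $I$ be an invariant fibration such that $N_\infty(I)$ has an open abelian subgroup. Then there are a cartesian Galois extension $K^\sharp/K$, a torus $\bT_0\subset\bG(K^\sharp)$, and an abelian variety $\bA_0\subset\bG((K^\sharp)^{\bT_0})$, both $\varphi$-stable, such that $((K^\sharp)^{\bT_0})^{\bA_0}=\overline I\cap K^\sharp$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: we make the tower over the generic fibre abelian. Put $\bK_t=K_t\overline I$ and $\bK_\infty=\bigcup\bK_t$. Let $M$ be the Galois closure of $\bK_\infty/\bK_0$, and put $\Pi_t=\Gal(M/\bK_t)$ and $\Gamma=\bigcap\Pi_t$. The group $\Pi_0$ is a quotient of $N_\infty(I)$. So for large $t$, the group $\Pi_t$ is generated by $\Gamma$ and an open abelian normal subgroup.

Now $\sigma^t$ identifies the towers over $\bK_t$ and $\bK_0$. Hence also $\Pi_0=P\Gamma$ with $P$ open, abelian and normal. The group $P\cap\Gamma$ is normal in $\Pi_0$, so it is trivial. Thus $\Gamma$ is finite. Comparing degrees over $\bK_\infty$, we see that $M$ is the Galois closure of $\bK_\infty$ over every $\bK_t$. So $\Gamma$ acts faithfully on every $P\cap\Pi_t$. It follows that $P$ is canonical: it is the set of elements with open centralizer.

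Put $\bK^\sharp=M^P$. Then $\sigma^{-t}\bK^\sharp=\bK^\sharp K_t$, which is an abelian extension of $\bK^\sharp$. The stabilizer of $\bK^\sharp$ in $\Gal(\overline K/K)$ is open and contains $\Gal(\overline K/\bigcup K_t)$. So $\bK^\sharp K_t/K_t$ is Galois for large $t$. Applying $\sigma^t$, we see that $\bK^\sharp/K$ is Galois.

\smallskip
\textbf{Step 2}: the group acting on the fibre. Let $Y$ be the normalization in $\bK^\sharp$ of the closure of the geometric generic fibre of $I$, and let $j=\dim Y$. The groups $D_t=\Gal(\bK^\sharp/\sigma^t\bK^\sharp)$ are increasing and abelian of order $q^{jt}$. They act on $Y$ and fix the numerical class of $H$. So the Zariski closure $\mathcal S$ of their union is a commutative algebraic group over $\overline I$.

By B\'ezout's theorem, a subvariety of dimension $j'$ meets a fibre of the $t$-th iterate in $O(q^{j't})$ points. So $\mathcal S$ has a dense orbit. It acts simply transitively on that orbit and is connected. The quotient by $D_1$ gives an isogeny $\varphi\colon\mathcal S\to\mathcal S^\sigma$. The degree argument of Lemma~\ref{lem:group} shows that $\mathcal S$ is semiabelian.

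Let $\mathcal A$ be its abelian quotient. Consider its stable height over a polarized model of $I$, that is, the normalized degree of the Hodge bundle after semistable reduction. This height is invariant under isogeny in characteristic zero, and it vanishes only for constant abelian varieties \cite{MB85}. Conjugation by $\sigma$ multiplies it by $q$. Hence $\mathcal A$ is constant. So the torus and the abelian quotient of $\mathcal S$ come from groups $\bT_0$ and $\bA_0$ over $\C$. By rigidity, $\varphi$ induces an isogeny of $\bT_0\times\bA_0$.

\smallskip
\textbf{Step 3}: descent. The group $\Gal(\bK^\sharp/K)$ normalizes each $D_t$, so it acts semilinearly on $\mathcal S$. This gives a continuous homomorphism
$$\rho\colon\Gal(\bK^\sharp/K)\to\Aut(\bT_0\times\bA_0),$$
with finite image. It is injective on $\Gal(\bK^\sharp/\bK_0)\cong\Gamma$, which acts faithfully on $D_t$ for large $t$. Let $K^\sharp$ be the fixed field of $\ker\rho$. Then $K^\sharp\overline I=\bK^\sharp$. The isogeny $\varphi$ intertwines $\rho(\gamma)$ and $\rho(\sigma^{-1}\gamma\sigma)$, so $K^\sharp$ is cartesian. Finally, $\ker\rho$ fixes the derivations in $\Lie\bT_0$ and $\Lie\bA_0$. They therefore descend to finite vector fields on $K^\sharp$ and $(K^\sharp)^{\bT_0}$, respectively.
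\end{proof}

\section{Essential dimensions of iterates}\label{sec:iter}

From now on $X$ is smooth.

\subsection{Bounded distributions}
A \emph{distribution} is a $K$-subspace $\cG\subset T$. After fixing a basis of $T$, it defines a rational map from $X$ to a Grassmannian. Let $h(\cG)$ be the degree of the pull-back of a Pl\"ucker hyperplane. We call $\cG$ \emph{bounded} if $h(f^{u*}\cG)$ is bounded for $u\ge0$, and we call a fibration $F$ bounded if $T_F$ is. Boundedness is preserved by sums, intersections, $f^*$ and cartesian extensions.

Let $D$ be the union of the prime divisors $B$ with $f^{-r}(B)=B$ for some $r\ge1$. There are finitely many, since each such cycle contains a ramification divisor.

If the reduced preimages $f^{-u}(B)$ of a prime divisor have bounded degree, then $B\subset D$. Indeed, their number of components stabilizes. So for large $u$ there are components $B_u$ with $f^*B_u=e_uB_{u+1}$. Boundedness forces $e_u>1$ infinitely often, so some ramification divisor recurs among the $B_u$.

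We identify a distribution with a saturated subsheaf of $T_X(-\log D)$, and work in codimension one. Then $\deg\cG=-h(\cG)+O(1)$. Let $B'$ be a prime divisor with image $B$ and ramification index $e$. Put $\epsilon(\cG)=1$ if $B\not\subset D$ and $\cG$ is generically transverse to $B$, and $\epsilon(\cG)=0$ otherwise. The local form $(z,y)\mapsto(z^e,y)$ of $f$ shows that, along $B'$, the distribution $f^*\cG$ is a subsheaf of the sheaf pull-back of $\cG$ of colength
\begin{equation}\label{eq:colength}
(e-1)\,\epsilon(\cG).
\end{equation}
The \emph{type} $\tau(\cG)$ is the set of pairs $(u,B')$ such that $B'\not\subset D$ is a ramification divisor and $f^{u*}\cG$ is transverse to $f(B')$. The type of $f^*\cG$ is determined by that of $\cG$.

\begin{lemma}\label{lem:type}
For bounded $\cG$ and $\cG'$ we have
$$\tau(\cG+\cG')=\tau(\cG)\cup\tau(\cG'),\qquad\tau(\cG\cap\cG')=\tau(\cG)\cap\tau(\cG').$$
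Bounded distributions have only finitely many types.
\end{lemma}

\begin{proof}
Write $\cG_u=f^{u*}\cG$ and $\cG'_u=f^{u*}\cG'$. Let $E_u$ be the effective divisor recording the colength of the sum of these sheaves in its saturation. Its degree is bounded. By \eqref{eq:colength},
$$\ord_{B'}E_{u+1}=e\ord_BE_u+(e-1)\bigl(\epsilon(\cG_u)+\epsilon(\cG'_u)-\epsilon(\cG_u\cap\cG'_u)-\epsilon(\cG_u+\cG'_u)\bigr).$$
The bracket is at least $-1$. So $E_{u+1}$ contains the preimage of the support of $E_u$, and hence every $E_u$ is supported on $D$. Along $D$ we have $E_{u+1}=f^*E_u$. So $E_u=0$ for all $u$. This gives the first formula. It also shows that the bracket vanishes when $e>1$, which gives the second.

Thus the types form a lattice of sets. A strict chain of types lifts, by taking partial sums, to a strict chain of subspaces of $T$. A distributive lattice of finite length is finite.
\end{proof}

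\begin{proposition}\label{prop:sandwich}
Assume that $\pi_1(X)$ is abelian, and let $Q_1,Q_2,\dots$ be bounded fibrations. We may pull all $Q_s$ back by one iterate, pass to a subsequence, replace $f$ by an iterate and $X$ by a cartesian \'etale cover, so that the following holds. There is an invariant fibration $I$ containing every $Q_s$, and each invariant fibration $J\subset I$ with $\fg(J)=0$ is contained in every $Q_s$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:type}, we may assume that all $T_{Q_s}$ have the same type $\tau$, and that $\tau$ is periodic under $f^*$. The bounded distributions $T_F$ of type $\tau$ are closed under intersection. So there is a smallest one, $T_I$. Let $\cM$ be the sum of all of them; it also has type $\tau$. After iteration, $f^*$ maps this family into itself. By ranks, $T_I$ and $\cM$ are invariant.

Let $S$ be the reflexive hull of $\cM/T_I$. Since the two types agree, \eqref{eq:colength} shows that pull-back induces an isomorphism $f^*S\cong S$.

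The Fitting ideal defining the non-free locus of $S$ is equal to its pull-back. Since $f^*$ multiplies degrees of cycles of codimension $c$ by $q^c$, this locus is empty. Choose $m$ with $S(mH)$ globally generated, and let $C$ be a smooth curve mapping to $X$. After a finite cover of $C$, the map lifts through $f^t$. Hence every quotient bundle of $S|_C$ has slope at least $-mq^{-t}H\cdot C$. So $S$ is nef, and likewise so is its dual.

By \cite[Theorem~1.18]{DPS94}, $S$ has a filtration with unitary flat quotients. We may take these to be line bundles, since $\pi_1(X)$ is abelian. They are the Jordan--H\"older factors of $S$, so $f^*$ permutes them. The eigenvalues of $f^*$ on $H^1(X)$ have modulus $\sqrt q$, so their characters have finite order. The common kernel of these characters defines a cartesian \'etale cover. On this cover, $S$ is a successive extension of copies of $\cO_X$.

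Now let $J$ be as in the statement, and suppose $\cM\not\subset T_J$. The saturated subsheaf of $S$ defined by $\cM\cap T_J$ is invariant, so it has degree zero. The reflexive hull of the quotient therefore has a nonzero section. Its sections form a finite-dimensional $f^*$-stable subspace of $T/T_J$. By Lemma~\ref{lem:finite}, this contradicts $\fg(J)=0$. So $T_{Q_s}\subset\cM\subset T_J$.
\end{proof}

\subsection{From compressions to bounded fibrations}
By Prokhorov--Shramov \cite[Theorem~4.2]{PS16} and Birkar \cite{Bir21}, a finite group acting on a smooth projective rationally connected variety has a subgroup with a fixed point, of index bounded in terms of the dimension. Together with Jordan's theorem, this gives a constant $\kappa_n$ with the following property. Every finite group of birational automorphisms of a rationally connected variety of dimension $r\le n$, in characteristic zero, has an abelian subgroup of index at most $\kappa_n$ with at most $r$ generators.

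Call a finite or profinite group with such a subgroup \emph{$r$-small}. This property passes to subquotients and, by compactness, to inverse limits of surjective systems.

The numbers $\ed(f^t)$ are nondecreasing. Let $n-\delta$ be their eventual value.

\begin{proposition}\label{prop:mrc}
There are an integer $\ell\ge\delta$ and, for all large $s$, a bounded fibration $Q_s$ with fibres of dimension $\ell$ such that $N_s(Q_s)$ is $(\ell-\delta)$-small.
\end{proposition}

\begin{proof}
For a function field $E$, let $E^\flat\subset E$ be the field of its MRC quotient. It is not uniruled \cite{GHS03}, and $E\subset E'$ implies $E^\flat\subset E'^\flat$. Let $\mu(t)$ be the minimum of $\trdeg F_t^\flat$ over all fibrations $F$ with $\trdeg F\le n-\delta$ and $N_t(F)=1$. This function is nondecreasing, so it has a constant value $\mu$ for $t\ge t_0$. Put $\ell=n-\mu$.

For $s\ge t_0$, choose $F$ attaining $\mu(s)$, and let $Q=Q_s=F_s^\flat\cap K$. Then $\overline Q\cap L_s=F_s^\flat$. So $N_s(Q)$ acts faithfully on the rationally connected generic fibre of $F_s/F_s^\flat$. This fibre has dimension at most $\ell-\delta$, so $N_s(Q)$ is $(\ell-\delta)$-small.

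Let $u\le s-t_0$. By \eqref{eq:shift}, $N_{t_0}(f^{u*}F)=1$. So $(f^{u*}F)_{t_0}^\flat$ has transcendence degree at least $\mu$. It is contained in $\sigma^uF_s^\flat$, so it equals $(f^{u*}Q)_{t_0}$. In particular, the latter field is not uniruled.

Let $W\to V$ be a morphism between smooth projective models of $L_{t_0}$ and $(f^{u*}Q)_{t_0}$, where $W$ also maps to $X$. Let $\omega\ne0$ be a rational $\mu$-form pulled back from $f^{u*}Q$. Since $K_V$ is pseudo-effective \cite{BDPP13}, so is $\dv_W(\omega)$. Along a divisor of $W$ lying with index $e$ over a prime divisor $B\subset X$, the order of $\omega$ is at most $e\ord_B\omega+e-1$. Intersecting with the pull-back of $H^{n-1}$ gives
\begin{equation}\label{eq:bound}
-\deg\dv_X(\omega)\le C,
\end{equation}
where $C$ is the degree of the branch locus of $f^{t_0}$. The left side is $h(T_{f^{u*}Q})+O(1)$.

It remains to remove the restriction on $u$. By the case $u=0$, every $T_{Q_s}$ is defined by a form in one fixed space $H^0(X,\Omega^\mu_X(mH))$. In its projectivization, let $\Sigma_j$ be the set of forms whose pull-backs by $f^u$ satisfy \eqref{eq:bound} for all $u\le j$. This set is closed, because the degree of the divisor of zeros is upper semicontinuous. So the decreasing sequence $\Sigma_j$ stabilizes. Hence $Q_s$ is bounded for large $s$.
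\end{proof}

\subsection{The formula}

\begin{proof}[Proof of Theorem~\ref{thm:iter}]
By Lemma~\ref{lem:group}, $A=\bA(K)$. We must show that $\delta=\delta(A,\varphi)$.

\smallskip
\textbf{Step 1}: $\delta\ge\delta(A,\varphi)$. Take $B_0\subset A$ isogenous to $\prod A_i^{b_i}$, where the $b_i$ attain the maximum in \eqref{eq:delta}, and let $b=\dim B_0$. Both $U_p(A)$ and $H_1(B_0,\Q_p)$ are images of idempotents in the semisimple algebra $\operatorname{End}(A)\otimes\Q_p$. Its simple factors are indexed by the places $v\mid p$. So a unit $g_p$ of this algebra moves $H_1(B_0,\Q_p)$ to a subspace $W_p$ each of whose $v$-parts contains, or is contained in, that of $U_p(A)$. Then
$$\dim(W_p\cap U_p(A))\ge b+\delta(A,\varphi)\qquad\text{for all }p\mid q.$$

Fix $t$. Approximate the $g_p$ closely by a unit $g$ of $\operatorname{End}(A)\otimes\Q$, and put $B=gB_0$. The group $N_t(K^B)$ is the image of $\pi_1(B)$ in $\pi_1(A)/\varphi^t\pi_1(A)$. So it is generated by $r=b-\delta(A,\varphi)$ elements. The corresponding cover of a $B$-orbit is therefore defined by $r$ characters of $\pi_1(B)$ of finite order.

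Since $\pi_1(B)$ injects into $H_1(X,\Z)$, these characters extend to characters of finite order of $H_1(X,\Z)$. Let $h_1,\dots,h_r\in K$ be functions whose roots generate the associated cyclic covers of $X$. The algebraic closure $F$ of $K^B(h_1,\dots,h_r)$ in $K$ has $N_t(F)=1$. So $\ed(f^t)\le n-b+r=n-\delta(A,\varphi)$.

\smallskip
\textbf{Step 2}: reduction to a torus and an abelian variety. Take the $Q_s$ of Proposition~\ref{prop:mrc}, and apply Proposition~\ref{prop:sandwich}. By \eqref{eq:shift}, it remains true that for each $t$ the group $N_t(Q_s)$ is $(\ell-\delta)$-small when $s\gg0$. This is the only property of the integer $\delta$ that we shall use.

The number $\delta(A,\varphi)$ is unchanged by iteration. It is also unchanged by the \'etale cover. Indeed, as $\pi_1(X)$ is abelian, the deck group acts trivially on the first homology of the cover. By Lemma~\ref{lem:group}(2) it acts trivially on the new group $A$, whose Lie algebra therefore descends to $X$. Below, we pass to iterates so that $\varphi=q$ on the finitely many tori $\bT(I)$, $\bT_0$ and $\bT$.

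Put $E=I^{\bT(I)}$. By Lemma~\ref{lem:torus}(1), $\bA_1=\bG(E)$ is an abelian variety. By Lemma~\ref{lem:ab}, the field $J=E^{\bA_1}$ has $\fg(J)=0$. Hence $J\subset Q_s\subset I$ for all $s$.

Since $N_t(I)\subset N_t(Q_s)$, Proposition~\ref{prop:va} applies to $I$ and gives $K^\sharp$, $\bT_0$ and $\bA_0$. By Lemma~\ref{lem:ab}, $(K^\sharp)^{\bT_0}$ is finite over $\Frac(\C(\bA_0')\otimes I)$, with $\bA_0'$ isogenous to $\bA_0$. So $\bT(I)$ lifts to this field up to isogeny, and then to $K^\sharp$ by Lemma~\ref{lem:torus}(1). We obtain a torus $\bT\supset\bT_0$ in $\bG(K^\sharp)$ whose field of invariants is finite over $\Frac(\C(\bA_0')\otimes E)$.

On this field acts a $\varphi$-stable abelian variety $\bA$ isogenous to $\bA_0\times\bA_1$, whose field of invariants is algebraic over $J$. Let $\Lambda$, $\Lambda_t$ and $\bA'$ be as in Lemma~\ref{lem:torus}(2). In Steps 3 and 4 we work on $K^\sharp$, and replace each $Q_s$ by its algebraic closure there.

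\smallskip
\textbf{Step 3}: the fibres of $Q_s$. Consider the intersection of $T_{Q_s}$ with $\Lie\bT\otimes K^\sharp$, and the image of $T_{Q_s}$ in $\Lie\bA\otimes K^\sharp$. They define rational maps to Grassmannians. Pull-back multiplies the degrees of these maps by $q$, and $Q_s$ is bounded. So both maps are constant.

The intersection is therefore spanned by the Lie algebra of a subtorus $\bS_s\subset\bT$, and the image by a subspace $\mathfrak b_s\subset\Lie\bA$. Each element of $\mathfrak b_s$ has a unique lift to $T_{Q_s}$ modulo $\Lie\bS_s\otimes K^\sharp$. The pull-backs of this lift have coordinates of bounded degree, again because $Q_s$ is bounded. By Lemma~\ref{lem:finite}, the lifts are finite vector fields on $(K^\sharp)^{\bS_s}$.

Hence $Q_s$ is the field of invariants of an abelian variety $\widetilde B_s\subset\bA((K^\sharp)^{\bS_s})$. It maps by an isogeny onto an abelian subvariety $B_s\subset\bA$, which contains the factor $\bA_0$. The kernel of this isogeny lies in $\bT/\bS_s$, so it is killed by $\varphi-q$. On a $q$-polarized abelian variety of dimension at most $n$, the kernel of $\varphi-q$ has order at most $(q+\sqrt q)^{2n}$. Thus the index of $\pi_1(\widetilde B_s)$ in $\pi_1(B_s)$ is bounded independently of $s$.

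\smallskip
\textbf{Step 4}: passage to the limit. By a diagonal argument, we may assume the following.
\begin{itemize}
\item The number $j=\dim\bS_s$ and the isogeny class of $B_s$ are constant. Put $b=\dim B_s$, so that $\ell=j+b$.
\item For each $t$, the groups $N_t((K^\sharp)^{\bS_s})\subset N_t(Q_s)$ are constant for $s\gg0$. Let $N'\subset N$ be their inverse limits over $t$.
\item For each $p\mid q$, the modules $\pi_1(\widetilde B_s)\otimes\Z_p$ converge in $\Lambda\otimes\Z_p$. By the index bound, the limit spans the $2b$-dimensional space $W_p=\lim H_1(B_s,\Q_p)$.
\end{itemize}
The group $N$ is $(\ell-\delta)$-small, so an open abelian subgroup of it has $\Z_p$-rank at most $\ell-\delta$. By \eqref{eq:orbit}, $N'$ has $\Z_p$-rank $j$. By Lemma~\ref{lem:torus}(2), $N/N'$ has $\Z_p$-rank at least $2b-\dim(W_p\cap U_p(\bA'))$. Therefore
$$\delta\le\dim(W_p\cap U_p(\bA'))-b\qquad\text{for all }p\mid q.$$
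Denote images in the factor $\bA_1$ by a bar. Applying \eqref{eq:unit} to $\bA_0$, we get
\begin{equation}\label{eq:final}
\delta\le\dim\bigl(\overline W_p\cap U_p(\overline{\bA'})\bigr)-\dim\overline B_s\qquad\text{for all }p\mid q.
\end{equation}

\smallskip
\textbf{Step 5}: descent to $X$. Every element of $\Lie\overline{\bA'}$ is the restriction to $E\subset K$ of a finite vector field on $K^\sharp$. Since $K^\sharp/K$ is cartesian and Galois, averaging gives a finite vector field on $K$ with the same restriction. So $\overline{\bA'}$ is $\varphi$-equivariantly isogenous to a subquotient of $A$.

Let $b_i$ be the smaller of $n_i$ and the multiplicity of $A_i$ in $\overline B_s$. Both subspaces in \eqref{eq:final} split according to the places of the centre of $\operatorname{End}(\bA_1)\otimes\Q$, and only places of the fields $F_i$ contribute to $U_p(\overline{\bA'})$. The $v$-part of the intersection has dimension at most $\min\{u_v,b_ih_v\}$, since $u_v\le n_ih_v$. Also $\dim\overline B_s\ge\sum b_i\dim A_i$. So \eqref{eq:final} gives $\delta\le\delta(A,\varphi)$.

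This proves the formula. Applying it also to $(A,\varphi)$ gives the last assertion.
\end{proof}

\begin{example}\label{ex}
Let $E$ be an elliptic curve without complex multiplication. Let $\varphi$ act on $B=(E^2)^m$ by the matrix $\left(\begin{smallmatrix}0&-2\\1&1\end{smallmatrix}\right)$ on each factor $E^2$. It is $2$-polarized, and exactly one eigenvalue of this matrix is a $2$-adic unit. So $h_2=2$, $u_2=2m$ and $\delta(B,\varphi)=m$.

If $g$ is any $2$-polarized endomorphism of $\PP^k$, the large iterates of $\varphi\times g$ on $B\times\PP^k$ therefore have essential dimension $m+k$.

In contrast, choose an ample $\cL$ with $\varphi^*\cL\cong\cL^2$. Squaring in the fibres gives a $2$-polarized endomorphism $f$ of $X=\PP_B(\cO_B\oplus\cL)$ over $\varphi$. Only finitely many translations of $B$ lift to $X$, so $A=0$. Hence $f$ has an incompressible iterate, although the induced endomorphism of $\Alb(X)$ has none.
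\end{example}

\end{document}
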